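# Triangular de Rham cohomology of compact Kähler manifolds in the Kuranishi gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact Kähler manifold and $G$ a connected solvable complex linear algebraic group. Brudnyi and Onishchik described the set $H^1_{DR}(M,G)$ of gauge classes of flat connections on $M\times G$ by quadratic cones of harmonic forms, provided that $G$ has what they called the Hodge property. We give a short proof of their theorem, based on a grading of matrix forms and one vanishing lemma. The proof makes no use of the Hodge property. It also shows that every connected solvable $G$ has this property.

## 0. Introduction

The flat connections on a trivial bundle $M\times G$, taken up to gauge transformations, form the non-abelian de Rham cohomology set $H^1_{DR}(M,G)$. Suppose that $M$ is compact Kähler and that $G$ is a connected solvable complex linear algebraic group with maximal torus $S$. The diagonal $(0,1)$-part of a connection defines a map from $H^1_{DR}(M,G)$ to the Dolbeault cohomology group $H^{0,1}(M,S)$. The main theorem of Brudnyi and Onishchik [BO, Theorem 2.3] identifies each fibre of this map with a quadratic cone of harmonic 1-forms, taken modulo a group of flat sections.

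That theorem assumes the Hodge property of $G$. The property is verified in [BO] for the triangular group and for the Borel subgroups of types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$. The proof twists the de Rham complex a second time, by a non-unitary cocycle, and develops a partial Hodge theory for the resulting bundles by induction on the rank.

Here we prove the theorem for every connected solvable $G$, using only the Hodge theory of unitary flat bundles. We grade matrix forms so that the connections under study have positive weight, and we normalize them by the condition $\bar\partial^*\omega=0$. Four objects then have to vanish:

- the form $\partial\omega$, for a normalized flat connection $\omega$;
- the form $\partial g$, for a gauge transformation $g$ between two such connections;
- the difference of two such connections with the same harmonic part;
- the curvature of the connection constructed from a point of the cone.

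All four satisfy a linear equation of the same shape, and a look at the component of lowest weight shows that they are zero.

There are two sections. Section 1 fixes the notation and states the classical facts that we use. Section 2 begins with the vanishing lemma and the normalization, and then describes the normalized connections (Theorem 2.1). The main result is Theorem 2.2. The last subsection establishes the Hodge property for all $G$ (Theorem 2.3) and recovers the two variants of the main result given in [BO] (Theorem 2.4).

The closest earlier proofs are those of [BO] and, for triangular matrices, of Brudnyi [Br]. The unitary twisting, the notion of a canonical form and the intermediate statements about such forms come from these papers, but none of their results is assumed. The condition $\bar\partial^*\omega=0$, the series (2.3) and the use of the Bianchi identity belong to Kuranishi's method [Ku]; see [Ge] for its filtered algebraic version. Keeping such a series $\partial$-closed by means of the Kähler identities is familiar from [Ti] and [To]. The passage from flat connections to quadratic cones through $\partial$-closed forms goes back to the formality theorem [DGMS] and to [GM], and explicit families near a semisimple representation are constructed in [ES] and [CDHP]. Formality also underlies the treatment of extensions of local systems in [Si], carried over to principal bundles in [BG]. Our contribution is the reduction of the global theorem to Lemmas 2.1 and 2.2. It requires neither formality nor the equivalence theorem of [GM].

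## 1. Non-abelian cohomology and harmonic matrix forms

**1.1.** Throughout, $M$ is a compact Kähler manifold and $G=N\rtimes S$ is a connected solvable complex linear algebraic group, with unipotent radical $N$ and maximal torus $S$. Let $K$ be the compact real form of $S$, and let $\mathfrak g,\mathfrak n,\mathfrak s,\mathfrak k$ be the corresponding Lie algebras.

By the Lie–Kolchin theorem [Hu, Ch. VII], we may realize $G$ by upper triangular $n\times n$ matrices. Choosing a basis of $S$-eigenvectors adapted to the invariant flag, we make $S$ diagonal. The projections $G\to S$ and $\mathfrak g\to\mathfrak s$ then take a matrix to its diagonal, and we denote them by $\operatorname{diag}$. Thus $\mathfrak n$ consists of the elements of $\mathfrak g$ with zero diagonal, and $K$ consists of unitary diagonal matrices.

The exterior product of matrix forms is written as juxtaposition. For 1-forms we have $[a,b]=ab+ba$. A 1-form $\omega$ is *flat* if $d\omega=\omega\omega$. The group $F_G$ of smooth maps $M\to G$ acts on $\mathfrak g$-valued 1-forms and $(0,1)$-forms, respectively, by
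$$
\rho(g)\omega=g\omega g^{-1}+(dg)g^{-1},\qquad \bar\rho(g)\theta=g\theta g^{-1}+(\bar\partial g)g^{-1}.
$$
The set $H^1_{DR}(M,G)$ consists of the $\rho$-orbits of flat forms. The set $H^{0,1}(M,G)$ consists of the $\bar\rho$-orbits of $(0,1)$-forms satisfying $\bar\partial\theta=\theta\theta$. Since $(\rho(g)\omega)^{0,1}=\bar\rho(g)\omega^{0,1}$, there is a map
$$
H^1_{DR}(M,G)\to H^{0,1}(M,S),\qquad [\omega]\mapsto[\operatorname{diag}\omega^{0,1}].
$$
Its fibre over $\zeta$ is denoted by $H_\zeta$.

**1.2.** Let $z=(z_{ij})$ be a locally constant $K$-valued cocycle on an open cover $(U_i)$ of $M$. Denote by $\mathcal A$ the algebra of families $(a_i)$ of smooth $n\times n$ matrix forms on the $U_i$ such that $a_i=z_{ij}a_jz_{ij}^{-1}$. These are the forms with values in a unitary flat bundle with fibre $\mathfrak{gl}_n(\mathbb C)$. The product and the operators $d,\partial,\bar\partial$ are applied to each $a_i$.

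The same cocycle defines flat bundles $E,E_N,\mathfrak e,\mathfrak e_{\mathfrak n}$ with fibres $G,N,\mathfrak g,\mathfrak n$. We write $F_E$ and $F_{E_N}$ for the groups of smooth sections of $E$ and $E_N$. The subgroup of *flat* sections, those with $dg=0$, is $H^0_{DR}(M,E)\subset F_E$. The formulas of n°1.1 define $H^1_{DR}(M,E)$ and $H^{0,1}(M,E)$, and likewise for $E_N$. Since $z$ is diagonal, we have $F_S\subset F_E$, and the diagonal of an $\mathfrak e$-valued form is an ordinary $\mathfrak s$-valued form.

A 1-form in $\mathcal A$ will be called *admissible* if its $(0,1)$-part has values in $\mathfrak e_{\mathfrak n}$.

We use the following classical facts (see [We, Ch. IV, V]; the Kähler identities are local, so they hold in unitary flat frames). The Laplacians on $\mathcal A$ satisfy $\Delta_d=2\Delta_\partial=2\Delta_{\bar\partial}$, and $\partial\bar\partial^*=-\bar\partial^*\partial$. Let $\mathcal H$ be the harmonic projection, let $\Gamma$ be the Green operator of $\Delta_{\bar\partial}$, and put $P=\bar\partial^*\Gamma$. Then $\mathcal H$ preserves types, $P$ has bidegree $(0,-1)$, and
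$$
1=\mathcal H+\bar\partial P+P\bar\partial,\qquad P^2=P\mathcal H=\mathcal HP=0,\qquad \partial P=-P\partial. \tag{1.1}
$$
For each $D\in\{d,\partial,\bar\partial\}$ we have $D\mathcal H=\mathcal HD=0$, and
$$
Du=0\ \Longrightarrow\ u-\mathcal Hu\ \text{ is $D$-exact}. \tag{1.2}
$$
In particular, a $\partial$-closed form of type $(0,q)$ is harmonic.

In a flat frame, $\bar\partial^*$ and the Laplacians act componentwise. Hence $\mathcal H$ and $P$ commute with all flat endomorphisms of the coefficient bundle. It follows that they act separately on each matrix entry and commute with conjugation by flat sections of $E$. They also preserve the forms with values in any flat subbundle, such as $\mathfrak e$ or $\mathfrak e_{\mathfrak n}$, and (1.2) holds for that subbundle.

**1.3.** Fix $\zeta\in H^{0,1}(M,S)$. Any representative of $\zeta$ can be written as $\chi+\bar\partial f$, with $\chi$ harmonic and $f$ an $\mathfrak s$-valued function. Applying $\bar\rho(e^{-f})$, we see that $\chi$ also represents $\zeta$.

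The form $\gamma=\chi-\bar\chi$ is closed and $\mathfrak k$-valued. So $\gamma=(du_i)u_i^{-1}$ for some smooth maps $u_i:U_i\to K$ on a suitable cover. We take $z_{ij}=u_i^{-1}u_j$ in n°1.2, and for an $\mathfrak e$-valued 1-form $\omega=(\omega_i)$ we put
$$
r_\gamma\omega=\rho(u_i)\omega_i=u_i\omega_iu_i^{-1}+\gamma .
$$
This is a globally defined $\mathfrak g$-valued form.

**Proposition 1.1.** *The map $r_\gamma$ induces a bijection $r_\gamma^*:H^1_{DR}(M,E)\to H^1_{DR}(M,G)$. The classes that correspond to $H_\zeta$ are exactly those containing an admissible form.*

*Proof.* The map $r_\gamma$ is bijective and is locally a gauge transformation. So it matches flat forms with flat forms. It also intertwines the gauge actions through the isomorphism $F_E\to F_G$, $(g_i)\mapsto u_ig_iu_i^{-1}$. This gives the first assertion.

Next, $\operatorname{diag}(r_\gamma\omega)^{0,1}=\operatorname{diag}\omega^{0,1}+\chi$. Hence $[r_\gamma\omega]\in H_\zeta$ if and only if $\operatorname{diag}\omega^{0,1}+(\bar\partial s)s^{-1}=0$ for some $s\in F_S$. This equation says that $\rho(s)\omega$ is admissible. ∎

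## 2. Cohomology with values in an arbitrary connected solvable algebraic group

**2.1.** In n°2.1 and n°2.2 the cocycle $z$ is any cocycle as in n°1.2. To a form of type $(p,q)$ placed in the matrix entry $(k,l)$ we assign the *weight*
$$
np+l-k .
$$
This defines a grading of $\mathcal A$ with finitely many nonzero terms. Weights add under multiplication, and they are preserved by $\bar\partial$ and $P$.

Every component of an admissible form has positive weight. Indeed, its $(1,0)$-entries have weight $n+l-k\ge1$, and its $(0,1)$-part is strictly upper triangular.

**Lemma 2.1.** *Let $a,b$ be admissible 1-forms. If $u\in\mathcal A$ satisfies*
$$
\mathcal Hu=0,\qquad Pu=0,\qquad \bar\partial u=au\pm ub,
$$
*then $u=0$.*

*Proof.* By (1.1), $u=P\bar\partial u=P(au\pm ub)$. If $u\ne0$, every weight on the right is greater than the least weight occurring in $u$. This is impossible. ∎

**Lemma 2.2.** *For every $\mathfrak e_{\mathfrak n}$-valued $(0,1)$-form $\theta$ there is $g\in F_{E_N}$ such that $P(\bar\rho(g)\theta)=0$.*

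*Proof.* Put $f=P\theta$. This is a section of $\mathfrak e_{\mathfrak n}$, so $e^{-f}\in F_{E_N}$. Suppose that all weights of $f$ are at least $m$, where $m\ge1$. Then
$$
\bar\rho(e^{-f})\theta=\theta-\bar\partial f+(\text{terms of weight}>m).
$$
By (1.1), $P(\theta-\bar\partial f)=P(\mathcal H\theta+P\bar\partial\theta)=0$. So replacing $\theta$ by $\bar\rho(e^{-f})\theta$ makes all weights of $P\theta$ greater than $m$. After finitely many such steps, $P\theta=0$. ∎

**2.2.** As in [BO], a flat admissible form $\omega$ is called *canonical* if $\omega^{0,1}$ is flat as well. For any 1-form $\omega$ we have $P\omega=P\omega^{0,1}$, by type.

**Proposition 2.1.** *For a flat admissible form $\omega$, the following are equivalent:*

(i) $P\omega=0$;

(ii) $\partial\omega=0$;

(iii) *$\omega$ is canonical.*

*Proof.* (i)⇒(ii). Put $u=\partial\omega$. Then $\mathcal Hu=0$, $Pu=-\partial P\omega=0$, and
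$$
\bar\partial u=-\partial d\omega=-\partial(\omega\omega)=\omega u-u\omega. \tag{2.1}
$$
By Lemma 2.1, $u=0$.

(ii)⇒(iii). Put $\eta=\omega^{0,1}$. The $(1,1)$-part of $\partial\omega=0$ is $\partial\eta=0$, and the $(0,2)$-part of $d\omega=\omega\omega$ is $\bar\partial\eta=\eta\eta$. So $\eta$ is flat.

(iii)⇒(i). The $(1,1)$-part of $d\eta=\eta\eta$ is $\partial\eta=0$. Hence $\eta$ is harmonic, and $P\omega=P\eta=0$. ∎

**Proposition 2.2.** *If $\omega$ and $\omega_1=\rho(g)\omega$ are both canonical, where $g\in F_E$, then $g$ is flat.*

*Proof.* We have $dg=\omega_1g-g\omega$. Put $u=\partial g$. Then $\mathcal Hu=0$, and $Pu=0$ by type. Since $\partial\omega=\partial\omega_1=0$,
$$
\bar\partial u=-\partial dg=\omega_1u+u\omega .
$$
By Lemma 2.1, $\partial g=0$. So $g$ is harmonic, and $dg=0$. ∎

Let $\mathbb H^1_{\mathfrak e}$ be the space of $\mathfrak e$-valued harmonic 1-forms, and put
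$$
\mathbb H^1_{\mathfrak e0}=\{\psi\in\mathbb H^1_{\mathfrak e}\mid \psi\text{ is admissible and }[\psi,\psi]\text{ is $d$-exact}\}.
$$
The form $[\psi,\psi]=2\psi\psi$ is closed, so its exactness means that $\mathcal H(\psi\psi)=0$.

**Theorem 2.1.** *The projection $\mathcal H$ maps the set of $\mathfrak e$-valued canonical forms bijectively onto $\mathbb H^1_{\mathfrak e0}$.*

*Proof.* Let $\omega$ be any $\partial$-closed 1-form, and let $\psi=\mathcal H\omega$. By (1.2), $\omega=\psi+\partial h$ for some $h$. Then $\omega\omega-\psi\psi=\partial(h\omega-\psi h)$, whence
$$
\mathcal H(\omega\omega)=\mathcal H(\psi\psi). \tag{2.2}
$$
If $\omega$ is canonical and $\mathfrak e$-valued, then $\psi$ is admissible and $\mathfrak e$-valued, and the left side of (2.2) is $\mathcal H\,d\omega=0$. So $\psi\in\mathbb H^1_{\mathfrak e0}$.

Suppose that two canonical forms $\omega,\omega_1$ have the same harmonic part, and put $u=\omega_1-\omega$. Then $\mathcal Hu=0$. By Proposition 2.1, $Pu=0$ and
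$$
\bar\partial u=du=\omega_1\omega_1-\omega\omega=\omega_1u+u\omega .
$$
By Lemma 2.1, $u=0$. This proves injectivity.

Now let $\psi\in\mathbb H^1_{\mathfrak e0}$. Define
$$
\psi_1=\psi,\qquad \psi_m=\tfrac12\sum_{i=1}^{m-1}P[\psi_i,\psi_{m-i}]\quad(m\ge2),\qquad \omega=\sum_{m\ge1}\psi_m. \tag{2.3}
$$
By induction, each $\psi_m$ is $\mathfrak e$-valued, admissible and $\partial$-closed, and all its weights are at least $m$. Here we use that $\mathfrak g$ and $\mathfrak n$ are Lie algebras and that $\partial P=-P\partial$. So the sum is finite, and $\omega$ is an admissible $\partial$-closed $\mathfrak e$-valued form satisfying
$$
\omega=\psi+P(\omega\omega). \tag{2.4}
$$
By (1.1), this gives $\mathcal H\omega=\psi$ and $P\omega=0$, and therefore $P\bar\partial\omega=\omega-\psi=P(\omega\omega)$.

Consider the curvature $u=d\omega-\omega\omega=\bar\partial\omega-\omega\omega$. We have just seen that $Pu=0$. By (2.2), $\mathcal Hu=-\mathcal H(\psi\psi)=0$. Finally,
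$$
\bar\partial u=-(\bar\partial\omega)\omega+\omega\,\bar\partial\omega=\omega u-u\omega .
$$
By Lemma 2.1, $u=0$. So $\omega$ is flat, and it is canonical by Proposition 2.1. ∎

**2.3.** We return to the cocycle $z$ attached to a class $\zeta\in H^{0,1}(M,S)$ in n°1.3. Let $\mathcal C_{\mathfrak e}$ and $\mathcal C_E$ be the sheaves of flat sections of $\mathfrak e$ and $E$, so that $H^0(M,\mathcal C_E)=H^0_{DR}(M,E)$. Let $\mathcal O_{\mathfrak s}$ be the sheaf of holomorphic $\mathfrak s$-valued functions. There are natural maps
$$
H^1_{DR}(M,\mathfrak e)\to H^{0,1}(M,\mathfrak s),\qquad H^1(M,\mathcal C_{\mathfrak e})\to H^1(M,\mathcal O_{\mathfrak s}),
$$
induced by $\psi\mapsto\operatorname{diag}\psi^{0,1}$ and by $\operatorname{diag}:\mathcal C_{\mathfrak e}\to\mathcal O_{\mathfrak s}$. Denote by $H^1_{DR}(M,\mathfrak e)_0$ and $H^1(M,\mathcal C_{\mathfrak e})_0$ the sets of classes $\xi$ in the respective kernels that satisfy $[\xi,\xi]=0$.

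**Theorem 2.2.** *Let $M$ be a compact Kähler manifold and $G$ any connected solvable complex linear algebraic group. Then*
$$
H^1_{DR}(M,G)=\bigsqcup_{\zeta\in H^{0,1}(M,S)}H_\zeta .
$$
*For each $\tau\in H_\zeta$, the class $(r_\gamma^*)^{-1}(\tau)$ contains a canonical form. Passing to the harmonic part of this form, and then to its de Rham and sheaf cohomology classes, gives bijections*
$$
\begin{aligned}
H_\zeta&\to\mathbb H^1_{\mathfrak e0}/H^0_{DR}(M,E)\\
&\to H^1_{DR}(M,\mathfrak e)_0/H^0_{DR}(M,E)\to H^1(M,\mathcal C_{\mathfrak e})_0/H^0(M,\mathcal C_E).
\end{aligned}
$$

*Proof.* The first formula is the partition of $H^1_{DR}(M,G)$ into the fibres of a map.

By Proposition 1.1, $H_\zeta$ is identified with the set of classes in $H^1_{DR}(M,E)$ that contain an admissible form $\omega$. Apply Lemma 2.2 to $\omega^{0,1}$. The resulting form $\rho(g)\omega$ is flat, admissible and annihilated by $P$, so it is canonical by Proposition 2.1. Thus $H_\zeta$ is the set of gauge classes of $\mathfrak e$-valued canonical forms.

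A flat section of $E$ acts by conjugation and preserves canonical forms. By Proposition 2.2, gauge equivalent canonical forms are always related in this way. Since $\mathcal H$ commutes with this action, Theorem 2.1 gives the first bijection.

The Hodge and de Rham isomorphisms $\mathbb H^1_{\mathfrak e}\simeq H^1_{DR}(M,\mathfrak e)\simeq H^1(M,\mathcal C_{\mathfrak e})$ commute with the action of flat sections. It remains to see that they match the three cones. For harmonic $\psi$, the form $\operatorname{diag}\psi^{0,1}$ is harmonic. So it is $\bar\partial$-exact only if it is zero, that is, only if $\psi$ is admissible. This matches the first two cones. The de Rham isomorphism respects brackets, and together with the Dolbeault isomorphism it identifies the two natural maps above. This matches the last two. ∎

*Remark 2.1.* The inverse of the first bijection has a closed form. Write $\psi=\varphi+\eta$, with $\varphi$ of type $(1,0)$ and $\eta$ of type $(0,1)$. The $(0,1)$-part of the corresponding canonical form is harmonic, so it equals $\eta$. By (2.4), its $(1,0)$-part $\alpha$ satisfies $\alpha=\varphi+P[\eta,\alpha]$. Hence $\psi$ corresponds to the class of
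$$
r_\gamma\Big(\eta+\sum_{m\ge0}(P\circ\operatorname{ad}\eta)^m\varphi\Big).
$$
The sum is finite because $P\circ\operatorname{ad}\eta$ raises weights.

**2.4.** We finish with some complements. In [BO], $G$ is said to have the *Hodge property* if the following holds for every compact Kähler $M$ and every bundle $E$ as in n°1.3: each class in $H^{0,1}(M,E)$ with trivial image in $H^{0,1}(M,S)$ contains a flat $\mathfrak e_{\mathfrak n}$-valued $(0,1)$-form.

**Theorem 2.3.** *Every connected solvable complex linear algebraic group has the Hodge property.*

*Proof.* After a gauge transformation from $F_S$, such a class is represented by an $\mathfrak e_{\mathfrak n}$-valued form $\theta$ with $\bar\partial\theta=\theta\theta$. By Lemma 2.2 we may assume that $P\theta=0$. As in (2.1), the form $u=\partial\theta$ satisfies $\mathcal Hu=Pu=0$ and $\bar\partial u=-\partial(\theta\theta)=\theta u-u\theta$. By Lemma 2.1, $\partial\theta=0$, so $\theta$ is flat. ∎

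This contains [BO, Theorem 2.1]. It also covers the Borel subgroups of type $G_2$, and those of types $F_4$ and $E_8$, which were left open in [BO, Remark 2.2].

Now let $G$ be an algebraic subgroup of a complex linear algebraic group $\hat G$ with Lie algebra $\hat{\mathfrak g}$. Embed $\hat G$ in $\mathrm{GL}_n(\mathbb C)$ and choose the basis for $G$ as in n°1.1. Consider the flat $\hat{\mathfrak g}$-valued forms with $\mathfrak g$-valued $(0,1)$-part, modulo $F_G$. This set is partitioned into the fibres $\hat H_\zeta$ of the map $[\omega]\mapsto[\operatorname{diag}\omega^{0,1}]\in H^{0,1}(M,S)$.

Let $\hat{\mathfrak e}$ be the flat bundle with fibre $\hat{\mathfrak g}$ defined by $z$. Define the cones $\mathbb H^1_{\hat{\mathfrak e}0}$ and $\mathbb H^1_{\mathfrak e_{\mathfrak n}0}$ as in n°2.2, with $\hat{\mathfrak e}$ and $\mathfrak e_{\mathfrak n}$ in place of $\mathfrak e$.

**Theorem 2.4.** *Taking the harmonic part of a canonical representative gives the following bijections:*

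(i) $H^1_{DR}(M,E_N)\to\mathbb H^1_{\mathfrak e_{\mathfrak n}0}/H^0_{DR}(M,E_N)$, *for any cocycle $z$ as in* n°1.2;

(ii) $\hat H_\zeta\to\mathbb H^1_{\hat{\mathfrak e}0}/H^0_{DR}(M,E)$, *for the cocycle $z$ attached to $\zeta$ in* n°1.3.

*Proof.* Propositions 2.1 and 2.2 hold for all admissible forms in $\mathcal A$. The proof of Theorem 2.1 uses only that $\mathfrak e$ is a flat subbundle closed under the bracket, so it applies to $\mathfrak e_{\mathfrak n}$ and $\hat{\mathfrak e}$.

In case (i), every $\mathfrak e_{\mathfrak n}$-valued form is admissible, and the gauge transformation of Lemma 2.2 lies in $F_{E_N}$. In case (ii), the proof of Proposition 1.1 identifies $\hat H_\zeta$ with the set of $F_E$-orbits of flat $\hat{\mathfrak e}$-valued forms that contain an admissible form. In both cases, Lemma 2.2 and Proposition 2.1 provide canonical representatives, Proposition 2.2 shows that they are unique up to flat sections, and Theorem 2.1 identifies them with the points of the cone. ∎

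These are Theorems 2.4 and 2.5 of [BO], now with no condition on $G$. In (i), the cone can be replaced by the set of classes with $[\xi,\xi]=0$ in $H^1_{DR}(M,\mathfrak e_{\mathfrak n})$ or in $H^1(M,\mathcal C_{\mathfrak e_{\mathfrak n}})$, by the Hodge and de Rham isomorphisms.

## References

[BG] I. Biswas and T. L. Gómez, Connections and Higgs fields on a principal bundle. Ann. Global Anal. Geom. **33** (2008), 19–46.

[Br] A. Brudnyi, Classification theorem for a class of flat connections and representations of Kähler groups. Michigan Math. J. **46** (1999); arXiv:math/9902074.

[BO] A. Brudnyi and A. Onishchik, Triangular de Rham cohomology of compact Kähler manifolds. Sb. Math. **192** (2001), 187–214. Statement numbers refer to arXiv:math/0001086.

[CDHP] J. Cao, Y. Deng, C. D. Hacon and M. Păun, Two-step nilpotent monodromy of local systems on special varieties. arXiv:2603.14539 (2026).

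[DGMS] P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real homotopy theory of Kähler manifolds. Invent. Math. **29** (1975), 245–274.

[ES] P. Eyssidieux and C. Simpson, Variations of mixed Hodge structure attached to the deformation theory of a complex variation of Hodge structures. J. Eur. Math. Soc. **13** (2011); arXiv:0902.2626.

[Ge] E. Getzler, Maurer–Cartan elements and homotopical perturbation theory. arXiv:1802.06736 (2018).

[GM] W. M. Goldman and J. J. Millson, The deformation theory of representations of fundamental groups of compact Kähler manifolds. Publ. Math. IHES **67** (1988), 43–96.

[Hu] J. E. Humphreys, Linear Algebraic Groups. Springer-Verlag, New York (1975).

[Ku] M. Kuranishi, On the locally complete families of complex analytic structures. Ann. of Math. **75** (1962), 536–577.

[Si] C. T. Simpson, Higgs bundles and local systems. Publ. Math. IHES **75** (1992), 5–95.

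[Ti] G. Tian, Smoothness of the universal deformation space of compact Calabi–Yau manifolds and its Petersson–Weil metric. In: Mathematical Aspects of String Theory. World Scientific, Singapore (1987), 629–646.

[To] A. N. Todorov, The Weil–Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi–Yau) manifolds I. Comm. Math. Phys. **126** (1989), 325–346.

[We] R. O. Wells, Differential Analysis on Complex Manifolds. Springer-Verlag, New York (1980).
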